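\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=1.2in,right=1.2in]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Def}{\mathrm{Def}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem*{theoremA}{Theorem A}
\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[subsection]{Notation}
\newtheorem{remark}[subsection]{Remark}
\makeatletter
\let\c@equation\c@subsection
\makeatother
\renewcommand{\theequation}{\thesubsection}

\title{A short computation of $Cl_1(\Z P)$ for\\
(almost) extra-special $p$-groups with $p$ odd}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\begin{minipage}{11.5cm}\footnotesize
{\bf Abstract:} We give a short proof of the theorem of Bouc and Romero on the
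group $Cl_1(\Z P)$, where $P$ is an extra-special or almost extra-special
$p$-group and $p$ is odd. We show that the group of relations in Oliver's
presentation of $Cl_1(\Z P)$ is a direct product. If $|P:Z(P)|=p^{2n}$ with
$n\geq2$, this gives the single formula
$Cl_1(\Z P)\cong Cl_1\big(\Z(P/P')\big)\times Z(P)/\{g^{p^{n-1}}\mid g\in P\}$,
which covers the generic and the exceptional cases at once.
\smallskip\par
{\bf Keywords:} Whitehead group, extra-special $p$-group, determinant.
\smallskip\par
{\bf MSC2020:} 19B28, 20C05, 20D15.
\end{minipage}
\end{center}

\section*{Introduction}

The Whitehead group $Wh(G)$ of a finite group $G$ is a finitely generated
abelian group. Its rank is found by counting irreducible representations, but
its torsion subgroup $SK_1(\Z G)$ is much less accessible. The standard
reference is Oliver's book \cite{oliver}. When $G$ is a $p$-group with $p$ odd,
Theorem~9.5 of that book presents the subgroup $Cl_1(\Z G)$ of $SK_1(\Z G)$ by
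generators and relations, and the problem becomes that of solving this
presentation.

The answer for elementary abelian groups is due to Alperin, Dennis, Oliver and
Stein \cite{ados}. Oliver treated the (almost) extra-special groups of order
$p^3$ and $p^4$ (Example~7 on page~16 of \cite{oliver}). All the larger ones
were settled by Bouc and Romero \cite{br}, as follows.

\begin{theoremA}[Bouc--Romero]
Let $p$ be an odd prime. Suppose that $P$ is a group of order $p^k$, either
extra-special with $k\geq5$ or almost extra-special with $k\geq6$. Write
$N=P'=\Phi(P)$, and let $K$ be the kernel of the deflation map
$\Def^P_{P/N}:Cl_1(\Z P)\to Cl_1\big(\Z(P/N)\big)$.
\begin{enumerate}
\item There is an isomorphism $Cl_1(\Z P)\cong K\times(C_p)^M$, with
\[M=\frac{p^{k-1}-1}{p-1}-\binom{p+k-2}{p}.\]
\item The group $K$ is cyclic. It is trivial when $P$ is extra-special of order
$p^5$ and exponent $p^2$, it has order $p$ when $P$ is almost extra-special of
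order $p^6$, and it is isomorphic to $Z(P)$ otherwise.
\end{enumerate}
\end{theoremA}

The proof in \cite{br}, which is the only one we know of, first translates
Oliver's presentation into the language of genetic bases. It then uses the
classification of the groups $P$, a count of double cosets for each type, and a
separate argument for each of the two exceptional groups.

We start from the same theorem of Oliver, and otherwise use only linear algebra
and elementary character theory. Write $|P:Z(P)|=p^{2n}$. The main observation
is that each determinant which the faithful representation of $P$ contributes
to the presentation is either $1$ or a power $g^{p^{n-1}}$
(Lemma~\ref{det}). These powers form a subgroup $D$ of $N$, and the group of
relations for $P$ turns out to be the direct product of $D$ and the group of
relations for $P/N$. Hence
\[K\cong Z(P)/D,\]
and the two exceptions in Theorem~A are just the groups whose exponent does not
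divide $p^{n-1}$. Genetic bases, double cosets and the classification are not
needed, and all the groups $P$ are treated together.

Three ideas come from earlier work, although we prove everything we use about
them. The description of the relations for $P/N$ by polynomials of degree $p$
goes back to \cite{ados} (see also Theorem~3.7 of \cite{br}).
Lemma~\ref{orth} is essentially Lemma~3.12 of \cite{br}; our proof also uses a
one-parameter family of orthogonal pairs, but only has to read off one
coefficient. Finally, the relation with $p+2$ terms in the proof of
Theorem~\ref{main} is the one that Proposition~3.22 of \cite{br} builds from a
particular subgroup of order $p^3$ in each exceptional group. Here a dimension
count supplies it for every $P$.

Section~1 fixes notation and recalls some basic properties of the groups $P$.
Section~2 states Oliver's theorem and writes it out for these groups. In
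Section~3 we determine the relations, first for $P/N$ and then for $P$, and
deduce Theorem~A.

\section{Preliminaries}

Throughout, $p$ is an odd prime.

\subsection{About the Whitehead group}

For a finite group $G$, the group $Wh(G)$ is the quotient of $K_1(\Z G)$ by the
classes of the units $\pm g$, for $g\in G$. One sets
\begin{align*}
SK_1(\Z G)&=\ker\big(K_1(\Z G)\to K_1(\Q G)\big),\\
Cl_1(\Z G)&=\ker\Big(SK_1(\Z G)\to\prod_{\ell\ \mathrm{prime}}
K_1(\hat\Z_\ell G)\Big).
\end{align*}
For the groups of Theorem~A, the group $Cl_1(\Z P)$ is the whole torsion
subgroup of $Wh(P)$ (see Section~1 of \cite{br}). This explains the interest of
the theorem, but plays no part in its proof.

\subsection{About extra-special and almost extra-special $p$-groups}
\label{groups}

Let $P$ be a group of order $p^k$ such that $N=P'=\Phi(P)$ has order $p$ and
the center $Z=Z(P)$ is cyclic of order $p$ or $p^2$. Then $P$ is called
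\emph{extra-special} if $|Z|=p$, and \emph{almost extra-special} if $|Z|=p^2$.
Note that $N$ is the only subgroup of order $p$ of $Z$.

The quotient $E=P/N$ is an $\F_p$-vector space of dimension $d=k-1$. We write
it additively, and denote by $\bar g$ the image of $g\in P$. After identifying
$N$ with $\F_p$, commutators define an alternating bilinear form $b$ on $E$,
with radical $Z/N$. Elements $h$ and $g$ of $P$ commute exactly when
$b(\bar h,\bar g)=0$. The rank of $b$ is an even number $2n$, and
$|P:Z|=p^{2n}$. The hypothesis of Theorem~A says that $n\geq2$, and \emph{we
assume this from now on}.

We need two more facts. First, $(x^\perp)^\perp=\F_p\,x+Z/N$ for $x\in E$, that
is,
\begin{equation}\label{double}
C_P\big(C_P(h)\big)=\langle h\rangle Z\qquad\text{for all }h\in P.
\end{equation}
Second, $(gh)^p=g^ph^p[h,g]^{p(p-1)/2}=g^ph^p$, since $p$ is odd. So
$g\mapsto g^p$ is a homomorphism from $P$ to $N$, and it factors through $E$.
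In particular
\[D=\{g^{p^{n-1}}\mid g\in P\}\]
is a subgroup of $N$. It equals $N$ if $n=2$ and $P$ has exponent $p^2$, and it
is trivial otherwise.

The next lemma is classical (cf.\ Section~5.5 of \cite{gorenstein}).

\begin{lemma}\label{char}
The non-linear irreducible complex representations of $P$ form a single Galois
conjugacy class. If $V$ is one of them, then $Z$ acts faithfully on $V$ by
scalars, the character $\chi$ of $V$ vanishes outside $Z$, and $\dim V=p^n$.
\end{lemma}

\begin{proof}
Such a $V$ exists because $P$ is not abelian. The center acts on $V$ through a
linear character $\omega$ which is non-trivial on $N$, hence faithful. An
element $g\notin Z$ is conjugate to $zg$ for some $z\in N$ with $z\neq1$. Thus
$\chi(g)=\omega(z)\chi(g)$, and $\chi(g)=0$. Now $\langle\chi,\chi\rangle=1$
gives $\chi(1)^2=|P:Z|$. So $\chi$ is determined by $\omega$, and the faithful
linear characters of the cyclic group $Z$ are Galois conjugate.
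\end{proof}

\section{A presentation of $Cl_1(\Z P)$}

Let $G$ be a finite $p$-group, and let $V_1,\dots,V_s$ be the simple
$\Q G$-modules, up to isomorphism. As $p$ is odd, each
$K_i=\mathrm{End}_{\Q G}(V_i)$ is a cyclotomic field. Let $\mu_i$ be the group
of roots of unity of $p$-power order in $K_i$, and set $T(G)=\prod_i\mu_i$. For
commuting elements $h$ and $g$ of $G$, put
\[\psi(h,g)=\big(\det\nolimits_{K_i}(g,V_i^h)\big)_i\in T(G),\]
where $V_i^h$ is the subspace fixed by $h$. Let $R(G)$ be the subgroup of
$T(G)$ generated by all the elements $\psi(h,g)$.

\begin{theorem}[Oliver, Theorem 9.5 in \cite{oliver}; see also Section 1 of
\cite{romero}]\label{oliver}
For any finite $p$-group $G$ with $p$ odd, $Cl_1(\Z G)\cong T(G)/R(G)$.
\end{theorem}

Determinants are unchanged by extension of scalars along an embedding
$K_i\to\C$. So we may instead let the $V_i$ be representatives of the Galois
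conjugacy classes of irreducible complex representations of $G$, with $K_i$ the
field of character values.

If $L$ is a normal subgroup of $G$, then $T(G/L)$ is the product of those
$\mu_i$ for which $L$ acts trivially on $V_i$. The projection $T(G)\to T(G/L)$
sends $\psi(h,g)$ to $\psi(hL,gL)$. The map it induces on the quotients is the
deflation $\Def^G_{G/L}$, as defined in Section~2 of \cite{br}. (By
\cite{bouc} it is also the natural map, but we do not need this.)

\begin{notation}
Let $E^*$ be the dual of $E$. We regard $x\in E$ as the function
$\varphi\mapsto\varphi(x)$ on $E^*$, and multiply such functions pointwise. Set
\[H=\{f:E^*\to\F_p\mid f(c\varphi)=cf(\varphi)\text{ for all }c\in\F_p,\
\varphi\in E^*\}.\]
An element of $H$ is given by its values, which are arbitrary, at one non-zero
point of each line of $E^*$. So $\dim H=(p^d-1)/(p-1)$.
\end{notation}

Fix a primitive $p$-th root of unity $\zeta$. The characters of $E$ are the
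$\zeta^\varphi$, for $\varphi\in E^*$. The trivial one contributes nothing to
$T(E)$, and the Galois classes of the others correspond to the lines of $E^*$.
Choosing a non-zero $\varphi$ on each line, and taking logarithms to the base
$\zeta$, we identify $T(E)$ with $H$. For $x,y\in E$, the value of $\psi(x,y)$
at $\varphi$ is $\varphi(y)$ if $\varphi(x)=0$, and $0$ otherwise. In other
words
\[\psi(x,y)=(1-x^{p-1})\,y.\]

By Lemma~\ref{char}, the group $T(P)$ has just one more factor. Fix $V$ as in
that lemma, and identify each element of $Z$ with the scalar by which it acts
on $V$. The character field of $V$ is generated by $Z$, so the additional
factor is $Z$ itself. Therefore $T(P)=H\times Z$, and
\begin{equation}\label{psi}
\psi(h,g)=\big((1-\bar h^{\,p-1})\,\bar g,\ \det(g,V^h)\big)
\end{equation}
for commuting $h,g\in P$. Deflation is induced by the projection
$H\times Z\to H$.

\section{Computing the relations}

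\subsection{The elementary abelian quotient}\label{interp}

Recall that the monomials in $m$ variables with all exponents less than $p$ are
linearly independent as functions on $\F_p^m$. We also use the following
consequence. Suppose that a polynomial with coefficients in $H$ has degree less
than $p$ in each variable, and that its values on $\F_p^m$ lie in a subspace
$B$. Then its coefficients lie in $B$, as one sees by applying the linear forms
that vanish on $B$.

Let $A$ be the span of the products $x_1\cdots x_p$, with $x_i\in E$. Since
$c^p=c$ in $\F_p$, the space $A$ is contained in $H$, and it contains $y=y^p$
for every $y\in E$.

\begin{lemma}\label{dimA}
The space $A$ has dimension $\binom{p+d-1}{p}$, and it is spanned by the
functions $x^{p-1}y$, with $x,y\in E$.
\end{lemma}

\begin{proof}
The $\binom{p+d-1}{p}$ monomials of degree $p$ in a basis $e_1,\dots,e_d$ of
$E$ span $A$. On replacing each $e_i^p$ by the equal function $e_i$, they
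become distinct monomials with all exponents less than $p$, so they are
linearly independent. The second assertion follows from \ref{interp}, because
the coefficient of $t_1\cdots t_{p-1}$ in
$(t_1x_1+\dots+t_{p-1}x_{p-1})^{p-1}x_p$ is $(p-1)!\,x_1\cdots x_p$.
\end{proof}

\begin{lemma}\label{orth}
The functions $(1-x^{p-1})y$ with $b(x,y)=0$ span $A$. In particular $R(E)=A$.
\end{lemma}

\begin{proof}
Let $B$ be their span, so that $B\subseteq R(E)\subseteq A$. Taking $x=0$ shows
that $E\subseteq B$, hence $x^{p-1}y\in B$ whenever $b(x,y)=0$. By
Lemma~\ref{dimA}, after rescaling $y$, it remains to show that $x^{p-1}y\in B$
when $b(x,y)=1$.

The form $b$ has rank $2n-2>0$ on $\langle x,y\rangle^\perp$, so this subspace
contains $u$ and $v$ with $b(u,v)=1$. For all $t\in\F_p$ we have
$b(x+tu,\,v-ty)=-t+t=0$. As also $b(u,y)=0$, it follows that
\[(x+tu)^{p-1}(v-ty)+t^pu^{p-1}y\in B.\]
This polynomial in $t$ has degree less than $p$, and its coefficient of $t$ is
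$-(x^{p-1}y+x^{p-2}uv)$. By \ref{interp}, we get
\[x^{p-1}y+x^{p-2}uv\in B.\]
The pair $(v,-u)$ satisfies the same conditions as $(u,v)$, so
$x^{p-1}y-x^{p-2}uv\in B$ too. Adding gives $2x^{p-1}y\in B$, and $p$ is odd.
\end{proof}

\subsection{The (almost) extra-special group}

We now evaluate the second component of \eqref{psi}.

\begin{lemma}\label{det}
Let $h$ and $g$ be commuting elements of $P$. Then
\[\det(g,V^h)=
\begin{cases}
g^{p^{n-1}}&\text{if $h^p=1$ and $h\notin N$,}\\
1&\text{otherwise.}
\end{cases}\]
\end{lemma}

\begin{proof}
If $\langle h\rangle\cap Z\neq1$, then $\langle h\rangle$ contains a
non-trivial scalar, so $V^h=0$ and the determinant is $1$. Suppose that
$\langle h\rangle\cap Z=1$. Since $h^p\in N$ and $Z$ is cyclic, this happens
exactly when $h=1$, or $h^p=1$ and $h\notin N$. As $\chi$ vanishes outside $Z$,
the dimension $m$ of $V^h$ is $p^n/|\langle h\rangle|$, which is a multiple of
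$p$. We claim that $\det(g,V^h)=g^m$. This will prove the lemma, since
$g^{p^n}=1$.

If $g=h^iz$ with $z\in Z$, then $g$ acts on $V^h$ as the scalar $z$, and its
determinant is $z^m=g^m$.

If $g\notin\langle h\rangle Z$, then by \eqref{double} there is an element
$a\in C_P(h)$ such that $aga^{-1}=zg$, with $z$ a generator of $N$. The element
$a$ preserves $V^h$, so the eigenvalues of $g$ on $V^h$, counted with
multiplicity, are permuted by multiplication by the primitive $p$-th root of
unity $z$. All of them are $p$-th roots of the scalar $g^p$, so each of these
$p$ roots occurs $m/p$ times. The product of the $p$ roots is $g^p$, because
$p$ is odd. Hence the determinant is $(g^p)^{m/p}=g^m$.
\end{proof}

\begin{theorem}\label{main}
In $T(P)=H\times Z$ we have $R(P)=A\times D$. Consequently
\[Cl_1(\Z P)\cong (H/A)\times(Z/D),\]
and $\Def^P_{P/N}$ is the projection onto the factor
$H/A\cong Cl_1\big(\Z(P/N)\big)$.
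\end{theorem}

\begin{proof}
By \eqref{psi} and Lemmas~\ref{orth} and~\ref{det}, the group $R(P)$ is
contained in $A\times D$ and projects onto $A$. So it suffices to show that
$(0,g^{p^{n-1}})\in R(P)$ for every $g\in P$.

The conditions $[h,g]=1$ and $h^p=1$ each impose at most one linear condition
on $\bar h\in E$, by \ref{groups}. Since $\dim E\geq4$, they both hold on some
$2$-dimensional subspace $U$ of $E$. Choose $h_0,\dots,h_p\in P$ whose images
span the $p+1$ lines of $U$. A linear form on $E$ vanishes either on exactly
one of these lines or on all $p+1$ of them, so
\[\sum_{i=0}^p(1-\bar h_i^{\,p-1})=1\]
as functions from $E^*$ to $\F_p$. Each $h_i$ commutes with $g$, has order $p$
and lies outside $N$. Now \eqref{psi} and Lemma~\ref{det} give
\[\psi(1,g)^{-1}\prod_{i=0}^p\psi(h_i,g)
=\big(0,(g^{p^{n-1}})^{p+1}\big)=\big(0,g^{p^{n-1}}\big).\]
Thus $R(P)=A\times D$. The other assertions follow from Theorem~\ref{oliver}
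and the equality $R(E)=A$.
\end{proof}

\begin{proof}[Proof of Theorem A]
By Theorem~\ref{main}, we have $K\cong Z/D$ and
$Cl_1(\Z P)\cong K\times H/A$. By Lemma~\ref{dimA}, the $\F_p$-vector space
$H/A$ has dimension $\frac{p^d-1}{p-1}-\binom{p+d-1}{p}$, which is $M$ because
$d=k-1$. This proves Assertion~1.

The group $Z/D$ is cyclic, and $D$ is trivial unless $n=2$ and $P$ has exponent
$p^2$, in which case $D=N$. In that case either $P$ is extra-special of order
$p^5$ and exponent $p^2$, and $Z/N$ is trivial, or $P$ is almost extra-special
of order $p^6$ (such a group always has exponent $p^2$), and $Z/N$ has
order~$p$. This proves Assertion~2.
\end{proof}

\begin{remark}
The section of $\Def^P_{P/N}$ constructed in \cite{br} depends on choices (see
Remark~3.18 there). Theorem~\ref{main} provides one that does not: it is
induced by the inclusion of $T(P/N)$ in $T(P)$.

Generators are also easy to list. Among the monomials in $e_1,\dots,e_d$ with
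all exponents less than $p$, those of degree congruent to $1$ modulo $p-1$ form
a basis of $H$, and those of degree $1$ or $p$ form a basis of $A$. So the ones
of degrees $2p-1,3p-2,\dots$ give a basis of $H/A$. Together with a generator
of $Z/D$, they generate $Cl_1(\Z P)$.
\end{remark}

\end{document}
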